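# Schnyder Woods on All Orientable Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *Schnyder wood* orients and 3-colors the edges of a triangulation so that the colors follow a fixed pattern around every vertex. Gonçalves, Knauer and Lévêque extended this notion from the plane to orientable surfaces and conjectured that every triangulation of positive genus has a Schnyder wood. Previously, this was known for the torus and for simple triangulations whose edge-width is exponentially large in the genus.

We prove the conjecture in full, including triangulations with loops and multiple edges. We describe a wood by its angles and measure rotations along cycles, as Barth, Niedermann, Rutter and Wolf did for ortho-radial drawings. For simple triangulations, we grow the wood from a non-contractible cycle of rotation zero.

## 1 Introduction

Schnyder [14] showed that the inner edges of a planar triangulation can be oriented and 3-colored such that every inner vertex has one outgoing edge of each color, in a prescribed cyclic order. These *Schnyder woods* are a basic tool for drawing, encoding and counting planar graphs.

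A triangulation of genus $g$ with $n$ vertices has $3n+6g-6$ edges, so for $g\ge2$ some vertices need more than three outgoing edges. Gonçalves, Knauer and Lévêque [8] therefore let the pattern repeat. For them, a **Schnyder wood** orients all edges and colors them with $\mathbb Z_3$ such that the following holds at each vertex $v$.

- **(S1)** There are $3k_v$ outgoing edges for some $k_v\ge1$. Their colors are $0,1,2,0,1,2,\dots$ in counter-clockwise order.
- **(S2)** Each incoming edge of color $j$ arrives between an outgoing edge of color $j+1$ and the next outgoing edge in counter-clockwise order.

They conjectured that every triangulation of an orientable surface of genus $g\ge1$ has a Schnyder wood. The goal of this work is to prove this conjecture. The difficulty is the requirement $k_v\geq 1$. Since $\sum_v(k_v-1)=2g-2$, there is almost no slack, however large $n$ is.

**Related Work.** Gonçalves and Lévêque [9] proved that toroidal triangulations have Schnyder woods. Canonical orderings on a cylinder later gave simpler constructions for the torus [4, 6]. Castelli Aleardi, Fusy and Lewiner [5] defined woods in any genus, but theirs have a root face and special edges at which the pattern is violated.

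Barát and Thomassen [2] conjectured that simple triangulations of surfaces other than the sphere and the projective plane have orientations whose outdegrees are all positive multiples of 3. Albar, Gonçalves and Knauer [1] proved this. Such an orientation need not admit the colors, which impose further congruences along non-contractible cycles [8]. Suagee [15] obtained Schnyder woods for simple triangulations whose shortest non-contractible cycle is long enough, with a bound exponential in $g$. To our knowledge, the conjecture was open for every $g\ge2$.

**Contribution and Outline.** Our main result is that every triangulation of positive genus has a Schnyder wood; see Theorem 4. On orientable surfaces, this strengthens the theorem of [1] by adding the colors and by allowing loops and multiple edges.

Our treatment of simple triangulations has a parallel in the work of Barth, Niedermann, Rutter and Wolf [3]. They describe drawings on a cylinder by angles alone and track the rotation along cycles. A contractible cycle must make a full turn, whereas a non-contractible cycle has rotation zero and may be horizontal. They insert horizontal cycles both to cap a drawing and to resolve deadlocks.

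A similar contrast holds for Schnyder woods. In the plane, the full turn of the outer cycle is what forces three exceptional vertices. A cycle of rotation zero has no such defect, and it can supply its own vertices with outgoing edges.

Sections 2 and 3 introduce regions, angle representations and rotations. In Section 4 we prove our main tool, a matroid condition under which a partial representation can be extended. In Section 5 we treat simple triangulations by extending from a horizontal cycle. Section 6 handles loops and multiple edges.

We also borrow several classical ideas. Angle labels and their congruences along cycles come from [8, 14], and the removal of fans comes from canonical orderings [7]. Saving a color for the last face follows Lovász's proof of Brooks' theorem [10]. Our choice of the cycle resembles the search for non-separating cycles in [11, 16]. We use three results without proof: Schnyder's theorem, the toroidal case [9], and Rado's theorem [13]. Each is stated where it is needed.

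## 2 Triangulations and Regions

Let $T$ be a graph embedded in a closed oriented surface of genus $g\ge1$ such that every face is an open disk with three sides. Its dual graph $D$ is cubic. We identify each edge of $T$ with its dual edge. A cycle is *essential* if it is not contractible. A vertex of $T$ is *loopless* if no loop is attached to it.

Let $R$ be a set of faces. An edge is *inner* if $R$ lies on both of its sides, and it is a *boundary edge* if $R$ lies on exactly one side. A vertex is *inner* if all its corners belong to $R$. We write $m(R)$, $i(R)$ and $\beta(R)$ for the numbers of inner vertices, inner edges and boundary edges.

We call $R$ a *region* if it is non-empty, does not contain all faces, and induces a connected subgraph $D[R]$. Gluing the faces of a region along its inner edges yields a surface with boundary, which we also denote by $R$. A vertex that is not inner appears on this boundary once for each of its *sectors*, that is, for each maximal run of consecutive corners in $R$. A *chord* is an inner edge with both ends on the boundary.

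The Euler characteristic of a region is $\chi(R)=m(R)-i(R)+|R|$. It equals 1 if $R$ is a disk and is at most 0 otherwise. The cycle space of $D[R]$ has dimension
$$i(R)-|R|+1=m(R)+1-\chi(R).\tag{1}$$

As in [8, 9], we call $T$ a *triangulation* if it has no contractible loop and no two homotopic edges. Equivalently, every region that is a disk has at least three boundary edges. Then $D$ has no loops, and the graph drawn on any disk region is simple. We call $T$ *simple* if it has no loops or multiple edges at all. It is *reduced* if every disk region with three boundary edges is a single face.

## 3 Angle Representations

A *state* of a face labels its three corners with $0,1,2\in\mathbb Z_3$ in counter-clockwise order. Each face has three states. An *angle representation* assigns a state to every face. To *shift* a set of faces means to add the same constant to all their labels.

Two corners meet at each end of an edge. The *step* at this end is the second label minus the first, in counter-clockwise order around the vertex. In both incident faces the label increases by one along the edge, but in opposite directions. Hence the two steps of an edge add up to 1, and they are $(1,0)$, $(0,1)$ or $(2,2)$. In the first two cases the edge is *proper*, and we direct it away from the end with step 1, its *tail*.

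Shifting one of the two faces changes the two steps by opposite amounts. This gives the following.

**Observation 1.** *Fix the state of one face at an edge $e$. Of the three states of the other face, one makes $e$ improper, and the other two give $e$ its two directions.*

We say that $e$ *excludes* the first of these states.

**Definition 2.** An angle representation is *valid* if all edges are proper and every vertex is the tail of an edge.

A proper loop has its vertex as tail, so the second condition only concerns loopless vertices.

**Observation 3.** *A triangulation has a Schnyder wood if and only if it has a valid angle representation. In a valid representation, every outdegree is a positive multiple of 3.*

*Proof.* In a valid representation, the labels around a vertex increase by one at each outgoing edge and stay equal at each incoming edge. So the outdegree is a positive multiple of 3. Coloring each edge with the common label at its head gives (S1) and (S2).

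Conversely, given a wood, label each corner with $j$ if it lies between an outgoing edge of color $j+1$ and the next outgoing edge. An edge of color $j$ then has the label $j$ twice at its head and the labels $j+1,j+2$ at its tail. Thus the labels increase counter-clockwise in every face, and the representation is valid. ∎

We can now state our main result.

**Theorem 4.** *Every triangulation of an orientable surface of genus $g\ge1$ has a Schnyder wood.*

Let $Y$ be a cycle of $D$ with a direction of traversal. We call its edges *rungs*. Viewed in $T$, each rung has a left and a right end. Each face of $Y$ has two rungs and a *third edge*, which lies on the left or on the right. If all rungs are directed, the *rotation* of $Y$ is
$$\operatorname{rot}(Y)=\#\{\text{rungs with tail on the left}\}-\#\{\text{faces with third edge on the left}\}.$$
For example, the counter-clockwise cycle around a vertex $v$ has rotation $3k_v$, so its rotation cannot vanish. We call $Y$ *horizontal* if it does not separate the surface and $\operatorname{rot}(Y)=0$.

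**Lemma 5.** *Given directions of the rungs are induced by states of the faces of $Y$ if and only if $\operatorname{rot}(Y)\equiv0\pmod 3$.*

*Proof.* By Observation 1, the state of a face and the direction of the next rung determine the state of the next face. We follow the label at the left end of the current rung. It increases by one when we cross a rung whose tail is on the left. It decreases by one when we pass through a face whose third edge is on the left. Otherwise it does not change. After one round it has changed by $\operatorname{rot}(Y)$. ∎

We call a face $f$ without a state *loose* if two of its edges exclude the same state of $f$. Whatever state its third neighbor receives later, some state of $f$ makes all three edges proper. The next lemma finds such a face on a cycle of rotation zero.

**Lemma 6.** *Let $Y$ be an induced cycle of $D$ with third edges on both sides. There are a face $f$ of $Y$ whose third edge $e$ is on the left, an end $z$ of $e$, and states for the other faces of $Y$ such that $f$ is loose. For both remaining states of $f$, all rungs are proper, $\operatorname{rot}(Y)=0$, and every vertex of a face of $Y$, except possibly $z$, is the tail of a rung.*

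*Proof.* In each face of $Y$, call the corner opposite to the entering rung *new*. Direct the leaving rung away from the new corner. The new corner is on the left exactly if the third edge is. Hence $\operatorname{rot}(Y)=0$, and Lemma 5 provides states. Since third edges occur on both sides, every vertex of a face of $Y$ is new somewhere, and so it is a tail.

Let $f$ be a face with third edge $e$ on the left whose predecessor has its third edge on the right. Let $z$ be the new corner of $f$ and let $p$ be the corner opposite to $e$. The entering rung of $f$ has tail $p$, and its leaving rung has tail $z$. So the steps at $p$ are 1 and 0.

A shift of $f$ changes these two steps by opposite amounts. One shift therefore turns them into 0 and 1, which reverses both rungs. This preserves the rotation, and $p$ is still a tail. Only $z$ may lose its outgoing rung. ∎

## 4 Extending Partial Representations

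In this section we show how to assign states to a region while giving prescribed vertices an outgoing edge. Roughly speaking, each such vertex uses up one cycle of the dual graph.

Let $R$ be a region. For a set $A$ of inner edges, let $\operatorname{rk}(A)$ be the maximum number of edges of $A$ that can be deleted without disconnecting $D[R]$. This is the rank function of the cographic matroid of $D[R]$. It equals the dimension of the projection of the binary cycle space of $D[R]$ to the coordinates in $A$. For a set $X$ of vertices, $E(X)$ denotes the set of inner edges with an end in $X$.

**Definition 7.** A set $N$ of loopless vertices is *feasible* for $R$ if it contains all loopless inner vertices of $R$ and $\operatorname{rk}(E(X))\ge|X|$ for all $X\subseteq N$.

Deleting the bridges of $D[R]$ splits $R$ into regions, which we call its *blocks*. As $D$ is cubic, each block is a single face or induces a 2-connected graph. The edges at a loopless inner vertex form a closed trail of $D[R]$, so this vertex is inner in one of the blocks.

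Rado's theorem [13] states that sets in a matroid have an independent system of distinct representatives if and only if the union of any $k$ of them has rank at least $k$, for every $k$. The matroid of $R$ is the direct sum of the matroids of its blocks and of the bridges, which have rank 0. Applying Rado's theorem to the sets $E(\{v\})$ gives the following.

**Observation 8.** *A set is feasible for $R$ if and only if it can be partitioned into sets that are feasible for the respective blocks.*

**Lemma 9.** *Let $X$ be a set of loopless inner vertices of $R$, and let $A\supseteq E(X)$ be a set of inner edges. Then $\operatorname{rk}(A)\ge|X|$. The inequality is strict if $A\neq\emptyset$, the graph $D[R]$ is 2-connected, and $R$ is not a disk.*

*Proof.* For $v\in X$, the *star* $E(\{v\})$ belongs to the cycle space of $D[R]$ and is contained in $A$. A non-empty sum of these stars is an edge cut of $T$, and it is non-empty because not all vertices of $T$ are inner. So the stars are linearly independent, and $\operatorname{rk}(A)\ge|X|$.

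Suppose that equality holds. Then the intersection of any cycle with $A$ is a sum of stars and thus lies in the cycle space. Hence every cycle is contained in $A$ or disjoint from it. In a 2-connected graph any two edges lie on a common cycle, so a non-empty $A$ contains all inner edges. The cycle space then has dimension $|X|\le m(R)$, and $R$ is a disk by (1). ∎

In particular, the set of loopless inner vertices is always feasible. We now prove the extension lemma.

**Lemma 10.** *Let $R$ be a region none of whose subsets has exactly one boundary edge. Let $r$ be a boundary edge of $R$, and let $N$ be feasible for $R$. Fix arbitrary states for the outside faces at all boundary edges other than $r$. Then the faces of $R$ have states such that all inner edges and all boundary edges other than $r$ are proper, and every vertex of $N$ is the tail of one of these edges.*

*Proof.* We use induction on $|R|$. If $R$ is a single face, then $N=\emptyset$ and at most two states are excluded.

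Suppose that $D[R]$ has a bridge. Partition $N$ by Observation 8, and root the tree of blocks at the block containing $r$. We apply the induction hypothesis to the blocks from the leaves to the root. For each block other than the root, the bridge to its parent plays the role of $r$.

So we may assume that $D[R]$ is 2-connected. Then every face has at most one boundary edge, and by assumption there is a boundary edge other than $r$.

**Case 1, $R$ is a disk.** All inner vertices are loopless, and by (1) the matroid has rank $m(R)$. Hence $N$ is exactly the set of inner vertices. There are no chords, since a chord of a disk is a bridge of $D[R]$.

The boundary has at least three vertices. Choose one, $u$, that is not an end of $r$. The inner edges of its sector lead to distinct inner vertices $d_1,\dots,d_k$, where $k\ge1$. Give all corners of this sector the same label. Then each edge $ud_j$ is proper and has tail $d_j$. Each of the two boundary edges at $u$ excludes one value of the common label, so we can make both proper.

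The remaining faces form a smaller disk with boundary edge $r$. Its inner vertices are those of $R$ other than $d_1,\dots,d_k$, and they are feasible by Lemma 9. We apply the induction hypothesis.

**Case 2, $R$ is not a disk.** We assign a state to a single face $h$ that has a boundary edge $t\ne r$. The region $R'=R\setminus\{h\}$ is connected. The two inner edges of $h$ are parallel elements of the matroid. If $e$ is one of them, we therefore have
$$\operatorname{rk}_{R'}(E_{R'}(X))=\operatorname{rk}_R(E_R(X)\cup\{e\})-1\tag{2}$$
for every vertex set $X$.

Call $X\subseteq N$ *tight* if $\operatorname{rk}(E(X))=|X|$. By submodularity, unions and intersections of tight sets are tight.

If there is no non-empty tight set, choose any $t\neq r$ and any state of $h$ that makes $t$ proper. By (2), $N$ is feasible for $R'$, and we apply the induction hypothesis.

Otherwise, let $X_0$ be a minimal non-empty tight set. By Lemma 9 it contains a vertex $z$ that is not inner. As $z$ is loopless, a sector of $z$ has two distinct boundary edges. Let $t\ne r$ be one of them, let $h$ be its face, and let $e$ be the other edge of $h$ at $z$. By Observation 1, we can choose the state of $h$ such that $t$ has tail $z$.

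It remains to show that $N\setminus\{z\}$ is feasible for $R'$. By (2), it suffices that $e$ is not spanned by $E(X)$ for any tight set $X\subseteq N\setminus\{z\}$. The set $X\cap X_0$ is tight and misses $z$, so it is empty by minimality. Since $X\cup X_0$ is tight,
$$\operatorname{rk}(E(X)\cup E(X_0))=\operatorname{rk}(E(X))+\operatorname{rk}(E(X_0)).$$
The edge $e$ belongs to $E(X_0)$ and has rank 1, because it is not a bridge. Hence $E(X)$ does not span it. We apply the induction hypothesis to $R'$ and $N\setminus\{z\}$. ∎

Lemma 10 leaves one edge $r$ unchecked. In both of the following sections, $r$ is the third edge of a loose face.

## 5 Simple Triangulations

In this section we prove Theorem 4 for simple triangulations, in a stronger form. We begin with a reduction that holds for all triangulations.

**Lemma 11.** *Let $T'$ be obtained from $T$ by replacing a disk region with three boundary edges by a single face. Every valid representation of $T'$ extends to one of $T$. If the former has a horizontal cycle, so has the latter.*

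*Proof.* The region is a simple plane triangulation. Let $a_0,a_1,a_2$ be its outer vertices, indexed by the labels of the new face. By Schnyder's theorem [14], its faces have states such that all corners at $a_j$ are labeled $j$, all inner edges are proper, and every inner vertex is the tail of three edges. The three boundary edges keep their labels, so the resulting representation is valid.

If a horizontal cycle passes through the new face, its two rungs there share a vertex $a_j$. Reroute the cycle through the faces of the region at $a_j$. All new rungs are directed towards $a_j$. If $a_j$ is on the left, neither term of the rotation changes. If $a_j$ is on the right, each new rung adds one to both terms. ∎

To apply Lemmas 6 and 10, we need a cycle whose complement is connected and can still supply $z$ with an outgoing edge.

**Lemma 12.** *Let $T$ be simple and reduced. Then $D$ has an induced cycle $Y$ with third edges on both sides such that the faces not on $Y$ form a region $R$. Moreover, the faces across all left third edges lie in one 2-connected subgraph of $D[R]$ that contains an essential cycle.*

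*Proof.* An edge cut of $D$ is an even subgraph of $T$, so it has at least three edges.

A shortest essential cycle of $T$ is induced. Hence no face has corners at this cycle on both of its sides. The faces on either side carry an essential closed walk of $D$. Thus $D$ has two disjoint essential cycles.

Choose a maximal set $B$ of faces such that $D[B]$ is 2-connected and both $B$ and its complement $L$ contain an essential cycle of $D$. An *ear* is a path in $D[L]$ whose ends are joined to $B$ by two distinct edges. Adding an ear to $B$ preserves 2-connectivity. By maximality, the following holds.

$(\star)$ *Every ear meets every essential cycle of $D[L]$.*

Each component of $D[L]$ has at least three edges to $B$ and so contains an ear. Therefore $L$ is a region. If a cycle of $D[L]$ bounds a disk in the surface, then $B$ lies outside this disk, since $B$ is connected and contains an essential cycle. So the cycle is also contractible in $L$. We determine the shape of $L$ in three steps.

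*Every sector of $L$ contains a chord at its vertex.* Otherwise the inner edges of the sector lead to distinct inner vertices. Deleting its faces then leaves a deformation retract of $L$, which still contains an essential cycle. But these faces form an ear, contradicting $(\star)$.

It follows that $\beta(L)\ge4$. Indeed, three boundary edges would form a triangle, which has no chord in a simple graph.

*The surface $L$ is an annulus.* Let $Z$ be an essential cycle of $D[L]$. By $(\star)$, each component of $D[L]-Z$ carries at most one boundary edge of $L$. Hence the boundary edges are joined to $Z$ by at least four disjoint paths, which we call *legs*. Each component is used by at most one leg.

No component contains an essential cycle, since two legs outside it and an arc of $Z$ would form an ear missing that cycle. Now let $P$ be a path in $D[L]$ that has both ends on $Z$ and shares no other vertex and no edge with $Z$. At least three legs avoid the component containing the interior of $P$. As $D$ is cubic, they do not end at the ends of $P$. So two of them end on the same one of the two arcs into which $P$ divides $Z$. They yield an ear that misses the cycle formed by $P$ and the other arc. By $(\star)$, this cycle is contractible.

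Thus every such $P$ is homotopic in $L$ to an arc of $Z$. The fundamental group of $L$ is therefore generated by $Z$, and $L$ is an annulus. Let $C_1$ and $C_2$ be its boundary circles.

*Every chord joins $C_1$ to $C_2$.* Any other chord cuts off a disk and leaves an annulus. Since $T$ is simple, the disk has at least two boundary edges of $L$. So it contains an ear, contradicting $(\star)$.

Let $Y$ consist of the faces of $L$ with a corner on $C_1$. As no chord has both ends on $C_1$, they form a cycle of $D$, which we direct such that $C_1$ is on the left.

Every vertex of $C_1$ has a chord to $C_2$. The chords therefore cut $L$ into disks, each of which meets $C_1$ in a single vertex or a single edge. In such a disk, the right third edges of $Y$ form a walk between the ends on $C_2$ of the two bounding chords. The other vertices of this walk are inner vertices of $L$. They are distinct, because $T$ is simple and reduced. Hence the walk either lies on $C_2$, or together with a subpath of $C_2$ it bounds a disk of faces that are not on $Y$.

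Consequently, $Y$ is induced, it has third edges on both sides, and every component of $L\setminus Y$ is adjacent to $B$. So the complement of $Y$ is a region. The left third edges are the edges of $C_1$, and the faces across them belong to $B$. ∎

**Theorem 13.** *Every simple triangulation of genus $g\ge1$ has a valid angle representation with a horizontal cycle.*

*Proof.* By Lemma 11 we may assume that $T$ is reduced. Take $Y$ and $R$ from Lemma 12. Since $R$ is connected, $Y$ does not separate the surface. Apply Lemma 6 to obtain $f$, $e$, $z$ and states for the faces of $Y$ other than $f$.

Let $N$ consist of $z$ and the inner vertices of $R$. The face across $e$ lies in a 2-connected block of $R$ that is not a disk, and one of the inner edges of this block has $z$ as an end. By Lemma 9, the inner vertices of this block together with $z$ are feasible for it. Hence $N$ is feasible for $R$ by Observation 8 and Lemma 9.

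Since $D$ has no bridge, Lemma 10 applies with $r=e$. Finally, we give the loose face $f$ a state that makes its three edges proper. Every vertex not in $N$ lies on a face of $Y$ and is the tail of a rung. So the representation is valid, and $\operatorname{rot}(Y)=0$. ∎

## 6 General Triangulations

With loops and multiple edges, $D$ may have small cuts, and it need not contain two disjoint essential cycles. We first remove the small cuts. Then we replace the cycle $Y$ by a path of three faces. This leaves up to four vertices to be supplied instead of one, so it requires $g\ge2$ and yields no horizontal cycle.

Throughout this section, $T$ is a counterexample to Theorem 4 with the fewest faces, over all genera $g\geq1$. Gonçalves and Lévêque [9, Theorem 1] showed that every toroidal triangulation without contractible loops and homotopic edges has a Schnyder wood. Hence $g\ge2$. By Lemma 11, $T$ is reduced.

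### 6.1 Small Cuts

**Lemma 14.** *Every edge cut of $D$ has at least three edges.*

*Proof.* Suppose not. Delete the bridges of $D$, if any, and let $K$ be a resulting component. We claim that the faces of $K$ have states such that all inner edges of $K$ are proper and every loopless inner vertex is a tail.

This claim contradicts the choice of $T$. The components are arranged in a tree, so we can shift them one by one to make all bridges proper. Moreover, every loopless vertex is inner in some component.

Note that every non-empty proper subset of $K$ is joined to the rest of $K$ by at least two edges. If $\beta(K)\ge2$, the claim follows from Lemmas 9 and 10, with arbitrary states outside $K$.

So let $\beta(K)\le1$. Choose a minimal set $Q\subseteq K$ with $1\le\beta(Q)\le2$. It is a region. No single face carries all boundary edges of $Q$, since deleting this face would give a smaller such set. Hence $Q$ has two boundary edges, on different faces. In particular $Q\ne K$, both edges lead into $K\setminus Q$, and $K\setminus Q$ is a region.

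Glue the two boundary edges of $Q$ to each other so that a closed oriented surface results. Call the resulting map $T_Q$. Its genus is positive, because $Q$ is not a disk. Every cut of its dual has at least three edges. Otherwise, a side of the cut that does not contain both faces at the new edge would contradict the minimality of $Q$. So $T_Q$ is a triangulation with fewer faces than $T$, and it has a valid representation.

We copy these states to $Q$. A loopless vertex of $T$ on a face of $Q$ corresponds to a vertex of $T_Q$ that meets the new edge in at most one end. Its outdegree in $T_Q$ is at least three, so it is the tail of an inner edge of $Q$.

Next, apply Lemma 10 to $K\setminus Q$ and its loopless inner vertices, again with arbitrary states outside. Each of the two edges between $Q$ and $K\setminus Q$ excludes one shift of $Q$. Some shift therefore makes both proper, which proves the claim. ∎

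As $D$ is cubic and has at least six vertices, it is thus simple and 3-connected.

### 6.2 A Loose Face

For a set $Q$ of faces, let
$$\psi(Q)=i(Q)+\beta(Q)-|Q|-m(Q).$$
This quantity is additive over the components of $D[Q]$. The set of all faces has $\psi=2g-2\ge2$. A region has
$$\psi(Q)=\beta(Q)-\chi(Q)\ge\beta(Q)-1\ge2.\tag{3}$$
Since $T$ is reduced, $\psi(Q)=2$ holds for a region only if it is a single face.

**Lemma 15.** *There is a path $f_0,f,f_1$ in $D$ such that every region containing these three faces has $\psi\ge4$.*

*Proof.* Two adjacent faces form a region with $\psi=3$. Let $Q$ be a maximal region with $\psi(Q)=3$. Choose $f\in Q$ with a neighbor $f_1\notin Q$, and let $f_0\in Q$ be another neighbor of $f$.

Suppose that a region $Q'$ with $\psi(Q')=3$ contains all three faces. Counting edges, faces and vertices gives
$$6=\psi(Q)+\psi(Q')=\psi(Q\cup Q')+\psi(Q\cap Q')+s+t.$$
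Here $s$ is the number of edges between $Q\setminus Q'$ and $Q'\setminus Q$. Further, $t$ is the number of vertices that are inner in $Q\cup Q'$ but in neither $Q$ nor $Q'$.

The intersection contains the adjacent faces $f_0$ and $f$, so $\psi(Q\cap Q')\ge3$ and $\psi(Q\cup Q')\le3$. By the maximality of $Q$, the union must consist of all faces. In particular $\psi(Q\cup Q')\ge2$.

If $s\ge1$, an end of such an edge shows that $t\ge1$, and the right-hand side is at least 7. If $s=0$, then $\beta(Q\cap Q')=\beta(Q)+\beta(Q')\ge6$. It follows that $\psi(Q\cap Q')\ge5$: use (3) if the intersection is connected, and additivity otherwise. Again the right-hand side is at least 7, a contradiction. ∎

Fix such a path. The faces $f_0$ and $f_1$ are not adjacent, since otherwise the three faces would have $\psi\le6-3=3$. So the three faces have exactly seven edges. The graph $D-\{f_0,f_1\}$ is connected and has $f$ as a leaf. Hence the faces other than $f_0,f,f_1$ form a region $R$. Let $a$ be the corner of $f$ between its edges to $f_0$ and $f_1$.

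**Lemma 16.** *The set $N$ of all loopless vertices other than $a$ is feasible for $R$.*

*Proof.* Let $X\subseteq N$. Let $K$ be the set of faces of $R$ with no vertex in $X$, and let $c$ be the number of components of $D[K]$. Let $Q$ be the set of all faces not in $K$. It contains $f_0,f,f_1$, and every vertex of $X$ is inner in $Q$.

A face with a vertex in $X$ has degree at most one in $D[R]-E(X)$. So the cycles of this graph are exactly the cycles of $D[K]$. Let $\varepsilon$ and $\varphi$ denote the numbers of edges and faces of $T$. The cycle spaces of $D[R]$ and $D[K]$ have dimensions
$$(\varepsilon-7)-(\varphi-3)+1\qquad\text{and}\qquad(\varepsilon-i(Q)-\beta(Q))-(\varphi-|Q|)+c.$$
Their difference is
$$\operatorname{rk}(E(X))=\psi(Q)+m(Q)-c-3.$$

If $c=0$, then $Q$ consists of all faces. In this case $\psi(Q)\ge2$, and $m(Q)\ge|X|+1$ because $a\notin X$. The desired inequality follows.

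For $c\ge1$, it suffices to show that $\psi(Q)\ge c+3$. Let $Q_1$ be the component of $Q$ containing $f$. By Lemma 15 we have $\psi(Q_1)\ge4$, which settles $c=1$.

Now let $c\geq 2$. By (3), every component $Q_j$ of $Q$ satisfies $\psi(Q_j)\ge\frac23\beta(Q_j)$. This inequality is strict for $Q_1$, since $\psi(Q_1)\ge\max\{4,\beta(Q_1)-1\}$. By Lemma 14, $\beta(Q)=\beta(K)\ge3c$. Thus $\psi(Q)\ge2c+1\ge c+3$. ∎

*Proof of Theorem 4.* Give $f_0$ any state. Choose the state of $f_1$ such that $f_0$ and $f_1$ exclude the same state of $f$. Then $f$ is loose.

In the excluded state, the two edges of $f$ at $a$ both have step 2 at $a$. The sum of these two steps, which is 1 in $\mathbb Z_3$, does not depend on the state of $f$. In both remaining states, one of the two edges therefore has tail $a$.

Let $r$ be the third edge of $f$. By Lemmas 14 and 16, we can apply Lemma 10 to $R$, $r$ and $N$. Afterwards we give $f$ a state that makes its three edges proper. Now all edges are proper. The vertex $a$, the vertices of $N$ and the vertices with loops are all tails. So the representation is valid, and $T$ has a Schnyder wood by Observation 3. This contradicts the choice of $T$. ∎

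## 7 Conclusion

We proved that every triangulation of an orientable surface of positive genus has a Schnyder wood, as conjectured by Gonçalves, Knauer and Lévêque. The proof separates two tasks. A small initial piece provides a loose face, and a rank condition guarantees that the remaining faces can be labeled without creating a vertex of outdegree zero. For simple triangulations the initial piece is a horizontal cycle, and the same argument covers the torus and all higher genera.

Gonçalves, Knauer and Lévêque also conjectured a version for essentially 3-connected maps with faces of arbitrary degree [8, 12]. Our proof uses that a triangular face has exactly three states, and it does not cover this version. It also remains open whether the woods can be computed in linear time, as in the plane.

## References

1. B. Albar, D. Gonçalves, K. Knauer. Orienting triangulations. *J. Graph Theory* 83, 2016.
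2. J. Barát, C. Thomassen. Claw-decompositions and Tutte-orientations. *J. Graph Theory* 52, 2006.
3. L. Barth, B. Niedermann, I. Rutter, M. Wolf. Towards a topology-shape-metrics framework for ortho-radial drawings. arXiv:1703.06040, 2017.
4. L. Castelli Aleardi, O. Devillers, É. Fusy. Canonical ordering for graphs on the cylinder, with applications to periodic straight-line drawings on the flat cylinder and torus. arXiv:1206.1919.
5. L. Castelli Aleardi, É. Fusy, T. Lewiner. Schnyder woods for higher genus triangulated surfaces, with applications to encoding. *Discrete Comput. Geom.* 42, 2009.
6. L. Castelli Aleardi, É. Fusy, J.-C. Ko, R.-S. Puscasu. Computation of toroidal Schnyder woods made simple and fast. *SoCG*, 2025.
7. H. de Fraysseix, J. Pach, R. Pollack. How to draw a planar graph on a grid. *Combinatorica* 10, 1990.
8. D. Gonçalves, K. Knauer, B. Lévêque. On the structure of Schnyder woods on orientable surfaces. *J. Comput. Geom.* 10, 2019.
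9. D. Gonçalves, B. Lévêque. Toroidal maps: Schnyder woods, orthogonal surfaces and straight-line representations. *Discrete Comput. Geom.* 51, 2014. arXiv:1202.0911.
10. L. Lovász. Three short proofs in graph theory. *J. Combin. Theory Ser. B* 19, 1975.
11. C. Thomassen, B. Toft. Non-separating induced cycles in graphs. *J. Combin. Theory Ser. B* 31, 1981.
12. B. Lévêque. Generalization of Schnyder woods to orientable surfaces and applications. arXiv:1702.07589, 2017.
13. R. Rado. A theorem on independence relations. *Quart. J. Math.* 13, 1942.
14. W. Schnyder. Planar graphs and poset dimension. *Order* 5, 1989.
15. J. Suagee. Preprint on Schnyder woods of higher-genus triangulations with large edge-width, 2021.
16. W. T. Tutte. How to draw a graph. *Proc. London Math. Soc.* 13, 1963.
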